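\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Tb}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ml}{m_{\rm line}}
\newcommand{\mc}{m_{\rm cap}}
\newcommand{\tod}{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textsc{Nodal Length Distribution for Toral Random Waves\\ in Arbitrary Spectral Windows}}
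\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marinucci, Peccati, Rossi and Wigman proved that the nodal length of a Gaussian Laplace eigenfunction on the square torus has a non-Gaussian limit law. We extend their theorem from a single eigenspace to every spectral window $[R-\delta,R]$, assuming only that the number of frequencies diverges. The limit is their law convolved with a Gaussian, whose weight is given by the additive energy of the frequencies. For almost all windows the original law persists precisely as long as $\delta=o((\log R)^{-1/2})$. At the critical width we find an explicit transition to Berry's logarithmic variance and a central limit theorem. On other flat tori non-central chi-square laws appear.

The proof combines a chaos expansion with sharp counts of four-term relations among the lattice points of an annulus, and with an inequality that bounds six-term relations by four-term ones.

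\smallskip
\noindent\textbf{Keywords and Phrases:} Arithmetic Random Waves, Nodal Lines, Spectral Windows, Non-Central Limit Theorem, Additive Energy.

\smallskip
\noindent\textbf{AMS Classification:} 60G60, 60F05, 11P21, 35P20
\end{abstract}

\section{Introduction and main results}

\subsection{Random waves in a spectral window}

Let $\Gamma\subset\R^2\cong\C$ be a lattice of covolume one and let $\Tb=\R^2/\Gamma^*$. The main example is the square torus, $\Gamma=\Z^2$. For $\lambda\in\Gamma$ the function $e_\lambda(x)=\exp(2\pi i\,\lambda\cdot x)$ is a Laplace eigenfunction on $\Tb$ of energy $4\pi^2|\lambda|^2$. A \emph{window} is a pair $(R,\delta)$ with $0\le\delta<R$. We attach to it
\[
A=\{x\in\R^2:R-\delta\le|x|\le R\},\qquad \Lambda=\Gamma\cap A,\qquad \Nc=|\Lambda|,\qquad E=\frac{4\pi^2}{\Nc}\sum_{\lambda\in\Lambda}|\lambda|^2,
\]
and the random wave
\[
T(x)=\frac1{\sqrt\Nc}\sum_{\lambda\in\Lambda}a_\lambda e_\lambda(x).
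\]
The $a_\lambda$ are standard complex Gaussians, independent except that $a_{-\lambda}=\overline{a_\lambda}$. For $\Gamma=\Z^2$ and $\delta=0$ these are the arithmetic random waves of \cite{RW,KKW}. For $\delta\asymp1$ they are the monochromatic random waves of Zelditch \cite{Ze}.

Put $w_\lambda=\lambda/|\lambda|$, and let $\mu$ be the law of $w_\lambda$ when $\lambda$ is uniform in $\Lambda$. We write
\[
\widehat\mu(k)=\int w^{-k}\,d\mu(w),\qquad \eta=|\widehat\mu(4)|.
\]
\emph{All asymptotic statements refer to a sequence of windows along which $\Nc\to\infty$}, and implied constants may depend on $\Gamma$.

We shall use the classical estimate
\begin{equation}\label{gauss}
\sum_{\lambda\in\Gamma,\ |\lambda|\le R}\lambda^k=\pi R^2\,1_{\{k=0\}}+O(R^{k+2/3}),\qquad k=0,2,4,\quad R\ge1 .
\end{equation}
(It follows from Poisson summation for $x^k1_{\{|x|\le R\}}$, mollified at scale $R^{-1/3}$.) Hence, if $\delta R^{1/3}\to\infty$, then $\Nc\sim\pi(2R\delta-\delta^2)$ and, by partial summation, $\widehat\mu(2)\to0$ and $\eta\to0$. In much thinner windows $\Nc$ and $\mu$ behave erratically.

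\subsection{Nodal length: earlier results}

Let $\Lc=\mathrm{length}(T^{-1}\{0\})$. A tilde denotes standardisation, so that $\widetilde\Lc=(\Lc-\E\Lc)/\sqrt{\Var\Lc}$. For $\Gamma=\Z^2$ and $\delta=0$, Krishnapur, Kurlberg and Wigman \cite{KKW} showed that
\begin{equation}\label{kkw}
\Var\Lc\sim\frac{1+\eta^2}{512}\,\frac E{\Nc^2}.
\end{equation}
Marinucci, Peccati, Rossi and Wigman \cite[Theorem 1.1]{MPRW} then proved that, if $\eta\to\eta_0$,
\begin{equation}\label{mprw}
\widetilde\Lc\tod\Mc_{\eta_0},\qquad \Mc_\eta:=\frac{2-(1+\eta)Z_1^2-(1-\eta)Z_2^2}{2\sqrt{1+\eta^2}} .
\end{equation}
Throughout, $Z,Z_1,Z_2$ are independent standard Gaussians.

The limit theorem \eqref{mprw} has since been made quantitative \cite{PR}, studied in shrinking balls \cite{BMW,Sa,DNPR}, and complemented by moderate deviations \cite{MRV}. Its main arithmetic input is a bound for six-term relations among lattice points on a circle. This bound was improved in \cite{BB,CDW} and made sharp by Xie and Zhang \cite{XZ}. All these works concern a single eigenspace.

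For Berry's planar wave of energy $E$ the picture is different. The nodal length in a domain of unit area has variance asymptotic to $(512\pi)^{-1}\log E$ and is asymptotically Gaussian \cite{Be,NPR}. Spherical harmonics behave similarly \cite{MRW}. For windows on general surfaces, Stecconi and Todino \cite{ST2} found the order of the variance when $\delta\asymp R$. They also proved $\Var\Lc\ll R/\log R$ for windows of constant width, in the absence of conjugate points. We know of no earlier limit theorem for toral windows that contain many eigenvalues and have $\delta\to0$. This is the range in which \eqref{mprw} turns out to give way to Berry's regime.

\subsection{Statement of the main results}

Define the spectral correlation sets
\[
S(q)=\{(\lambda_1,\dots,\lambda_q)\in\Lambda^q:\lambda_1+\dots+\lambda_q=0\}.
\]
The set $S(4)$ contains the $3\Nc(\Nc-1)$ \emph{diagonal} quadruples, namely the permutations of $(\lambda,-\lambda,\lambda',-\lambda')$. Let $S^*$ be the set of its remaining elements, and put
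\[
\kappa=|S^*|/\Nc^2 .
\]
For $\eta\in[0,1]$ and $\kappa\in[0,\infty)$ set
\[
\Mc_{\eta,\kappa}=\frac{\sqrt{1+\eta^2}\,\Mc_\eta+\sqrt{2\kappa/3}\;Z}{\sqrt{1+\eta^2+2\kappa/3}},\qquad \Mc_{\eta,\infty}=Z .
\]
Finally, let $\ml$ be the largest number of points of $\Lambda$ on one line.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the square or the hexagonal lattice, and consider any sequence of windows with $\Nc\to\infty$. Then $\Var\Lc\asymp(1+\kappa)E/\Nc^2$. If $\eta\to\eta_0$ and $\kappa\to\kappa_0\in[0,\infty]$, then
\[
\widetilde\Lc\tod\Mc_{\eta_0,\kappa_0}.
\]
If $\delta=o(R)$ and $\ml=o(\Nc)$, which is automatic when $\kappa$ is bounded, then
\[
\Var\Lc\sim\frac{1+\eta^2+\frac23\kappa}{512}\,\frac E{\Nc^2}.
\]
\end{theorem}

When $\delta=0$ one has $\kappa=0$, and we recover \eqref{kkw} and \eqref{mprw}; neither is used in the proof. The variable $\Mc_{\eta,\kappa}$ is bounded above only when $\kappa=0$. Therefore \emph{\eqref{mprw} holds if and only if $\kappa\to0$}.

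The next result evaluates $\kappa$. Call a quadruple \emph{flat} if its entries lie on $\ell\cup(-\ell)$ for some line $\ell$.

\begin{theorem}\label{thm:energy}
Let $\Gamma$ be any lattice of covolume one.
\begin{itemize}
\item[\rm(a)] If $\delta\log R\to\infty$ and $\delta=o(R)$, then $\displaystyle\kappa\sim\frac3\pi\,\delta^2\log\frac R\delta$.
\item[\rm(b)] If $\delta^2\log R\to0$, then all but $o(|S(4)|)$ elements of $S^*$ are flat, and
\[
\kappa\ll (R\delta)^{3/2}\Nc^{-2}+o(1).
\]
\end{itemize}
\end{theorem}

Upper bounds for $|S(4)|$ and $|S(6)|$ in thin annuli, with a loss of $R^\varepsilon$, are due to Demeter and Germain \cite{DG}. No such loss can be afforded here. The two theorems together locate the transition.

\begin{theorem}\label{thm:threshold}
Let $\Gamma=\Z^2$.
\begin{itemize}
\item[\rm(a)] If $\delta^2\log R\to t\in(0,\infty]$, then $\widetilde\Lc\tod\Mc_{0,3t/\pi}$. If also $\delta=o(R)$, then
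\[
\Var\Lc\sim\frac1{512\,\delta^2}+\frac{\log(R/\delta)}{256\pi}.
\]
\item[\rm(b)] If $\delta^2\log R\to0$ and $\eta\to\eta_0$, then \eqref{kkw} and \eqref{mprw} hold unchanged under any one of the following conditions:
\begin{itemize}
\item[\rm(i)] $(R\delta)^{3/4}=o(\Nc)$, as happens whenever $R\delta$ is bounded;
\item[\rm(ii)] $\delta R^{5/13}\to\infty$;
\item[\rm(iii)] $R\in[R_0,2R_0]$ avoids an exceptional set, depending on $R_0$ and $\delta$, of measure $o(R_0)$.
\end{itemize}
\end{itemize}
\end{theorem}

Thus \eqref{mprw}, which was known for eigenspaces of dimension $R^{o(1)}$, survives in windows with up to $o(R/\sqrt{\log R})$ frequencies, and no further. Under Schinzel's Hypothesis H, exceptional windows in (b) do exist; see Remark \ref{rem:schinzel}.

On a torus with less symmetry $\widehat\mu(2)$ need not vanish, and it enters the limit law as soon as it has size $\Nc^{-1/2}$. Let $G$ be a centred Gaussian vector in $\C\cong\R^2$, independent of $Z$, with the covariance matrix of $w^2$ under $\mu$. Put
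\[
z_0=\int w^2\,d\mu(w),\qquad \zeta=\sqrt{\Nc/2}\;z_0,\qquad \Qc=-|G+\zeta|^2+\sqrt{2\kappa/3}\;Z,\qquad V=\Var\Qc .
\]

\begin{theorem}\label{thm:general}
Let $\Gamma$ be any lattice of covolume one, and suppose that $\Nc\to\infty$ and $\widehat\mu(2)\to0$. Then the L\'evy distance between the laws of $\widetilde\Lc$ and $\widetilde\Qc$ tends to zero, and $\Var\Lc\asymp VE/\Nc^2$. If $\delta=o(R)$ and $\ml=o(\Nc)$, then $\Var\Lc\sim VE/(512\Nc^2)$.
\end{theorem}

The condition $\widehat\mu(2)\to0$ says that $\nabla T(x)$ is asymptotically isotropic. It holds on every torus when $\delta R^{1/3}\to\infty$. We do not treat windows in which it fails.

\subsection{On the proofs of the main results}

As in \cite{MPRW}, we expand $\Lc$ in Wiener chaos. The component of order $q$ is a sum over $S(q)$. The diagonal part of $S(4)$ produces the quadratic form found in \cite{MPRW}. The elements of $S^*$ are almost aligned, so the kernel is almost constant on them, and they produce an independent Gaussian. This second contribution is the analogue of the sample trispectrum in \cite{MRW}.

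Two difficulties arise from allowing every window. First, no asymptotic formula for $\Nc$ is available. We bound the non-flat part of $S^*$ in terms of $R\delta^2$, and show separately that a large value of $R\delta^2$ forces $\Nc$ to be large. Second, the estimates for $S(6)$ in \cite{KKW,BB,CDW,XZ} require the points to lie exactly on a curve. We replace them by the relative estimate $|S(6)|=o(\Nc^2|S(4)|)$, valid as soon as no cap of length $\sqrt{R\delta}$ carries a positive proportion of $\Lambda$. When such a cap exists, we show that the chaoses of all orders are asymptotically Gaussian.

\subsection{Plan of the paper}

In \S\ref{sec:main} we reduce Theorems \ref{thm:main}, \ref{thm:threshold} and \ref{thm:general} to three propositions and some lattice point estimates. The chaos expansion is established in \S\ref{sec:chaos}, and its terms of orders two and four are analysed in \S\ref{sec:low}. In \S\ref{sec:four} we study $S(4)$ and prove Theorem \ref{thm:energy}, and in \S\ref{sec:six} we treat $S(6)$. The last two sections use no probability.

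\section{Proofs of the main results}\label{sec:main}

Let $r(v)=\#\{(\lambda,\lambda')\in\Lambda^2:\lambda+\lambda'=v\}$ and $r_*=\max_{v\ne0}r(v)$. Since $\Lambda=-\Lambda$, we have
\begin{equation}\label{basic}
\sum_vr(v)^2=|S(4)|\asymp(1+\kappa)\Nc^2,\qquad \Nc^2/R^2\ll1+\kappa\ll\Nc .
\end{equation}
The lower bound is the Cauchy--Schwarz inequality, as $r$ is supported on $O(R^2)$ points.

\subsection{Wiener chaos}

We write $F[q]$ for the projection of a square-integrable function $F$ of the $a_\lambda$ onto the $q$th Wiener chaos; see \cite{NP}. The Wick product $\wick{a_{\lambda_1}\cdots a_{\lambda_q}}$ is the projection of the ordinary product onto the (complexified) $q$th chaos. If $f:\Lambda^q\to\R$ is symmetric and even, then
\[
I_q(f)=\sum f(\lambda_1,\dots,\lambda_q)\wick{a_{\lambda_1}\cdots a_{\lambda_q}}
\]
is real, with variance $q!\,\|f\|_2^2$. For $1\le a<q$ the contractions of $f$ are
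\[
(f\otimes_af)(x,y)=\sum_{u\in\Lambda^a}f(x,u)f(y,-u),\qquad x,y\in\Lambda^{q-a}.
\]
We use the fourth moment theorem of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP} in the following form.

\smallskip\noindent
{\bf(FM)} \emph{Consider a sequence of vectors $(I_{q_1}(f_1),\dots,I_{q_n}(f_n))$ of fixed orders whose covariance matrices converge. If $\|f_j\otimes_af_j\|_2\to0$ for all $j$ and all $1\le a<q_j$, then the vectors converge in law to the centred Gaussian vector with the limiting covariance.}
\smallskip

Put $b_\lambda=|a_\lambda|^2-1$. For real even coefficients $c_\lambda$, the sum $\sum c_\lambda b_\lambda$ equals $I_2(f)$ with
\begin{equation}\label{second}
\Var I_2(f)=2\sum c_\lambda^2,\qquad \|f\otimes_1f\|_2^2=\sum c_\lambda^4 .
\end{equation}

\begin{lemma}\label{lem:contr}
Let $q\ge4$ and $|f|\le\Nc^{1-q/2}1_{S(q)}$. Then $\|f\otimes_af\|_2^2\ll1+\kappa$ for $1\le a<q$. If $q=4$ and $f$ is supported on $S^*$, then $\|f\otimes_af\|_2^2\ll(1+\kappa)(1+r_*)/\Nc$.
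\end{lemma}

\begin{proof}
Let $g_a$ be the $a$-fold convolution of the uniform probability on $\Lambda$, and let $b=q-a$. The contraction vanishes unless the entries of $x$ and of $-y$ have the same sum $v$, and then it is at most $\Nc^{2-q+a}g_a(v)$ in modulus. Thus
\[
\|f\otimes_af\|_2^2\le\Nc^4\sum_vg_a(v)^2g_b(v)^2 .
\]
The right side is symmetric in $a,b$, so we may assume $b\ge2$. Then $\|g_a\|_\infty\le1/\Nc$ and $\|g_b\|_2^2\le\|g_2\|_2^2=|S(4)|/\Nc^4$, which gives the first claim.

Now let $f$ be supported on $S^*$. For $a=b=2$ the term $v=0$ is absent, and $g_2(v)\le r_*/\Nc^2$ for $v\neq0$; note that $r_*\le\Nc$. For $\{a,b\}=\{1,3\}$ use $\|g_1\|_\infty=1/\Nc$, $\|g_3\|_\infty\le(1+r_*)/\Nc^2$ and $\sum_vg_1(v)g_3(v)=|S(4)|/\Nc^4$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:general} and Theorem \ref{thm:main}}

Assume that $\widehat\mu(2)\to0$, and normalise the nodal length as
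\[
F=\sqrt{512\,\Nc^2/E}\;(\Lc-\E\Lc).
\]
Since $\E|G|^2=1-|z_0|^2$ and $|\E G^2|=\eta+o(1)$, we have
\begin{equation}\label{V}
V=1+\eta^2+4\Var\re(\bar\zeta G)+\tfrac23\kappa+o(1).
\end{equation}

\begin{proposition}\label{prop:chaos}
For odd $q$, $F[q]=0$. For even $q\ge2$,
\[
F[q]=\Nc^{1-q/2}I_q(K_q1_{S(q)})\qquad\text{with }|K_q|\ll_q1 .
\]
There are constants $\varepsilon_n$, independent of the window and tending to zero as $n\to\infty$, such that
\begin{equation}\label{tail}
\sum_{q\ge n}\Var F[q]\le\varepsilon_n\,\Nc^{2-d}|S(d)|\qquad(d\in\{4,6\},\ n\ge d).
\end{equation}
\end{proposition}

Introduce
\[
Y=\frac1{\sqrt{2\Nc}}\sum_{\lambda\in\Lambda}(w_\lambda^2-z_0)\,b_\lambda,\qquad W=-\frac1{6\Nc}\,I_4(1_{S^*}).
\]
The vectors $(Y,W)$ and $(G,\sqrt{2\kappa/3}\,Z)$ have the same covariance matrix.

\begin{proposition}\label{prop:low}
If $\delta=o(R)$, then $\Var(F[2]+F[4])\sim V$ and, in $L^2$,
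\[
F[2]+F[4]=1-|Y|^2-2\re(\bar\zeta Y)+W+o(\sqrt V).
\]
If $\delta\gg R$, then $\Var F[2]\asymp V$.
\end{proposition}

\begin{proposition}\label{prop:arith}
For any lattice $\Gamma$ of covolume one the following hold.
\begin{itemize}
\item[\rm(a)] If $\delta=o(R)$ and $\ml=o(\Nc)$, then $|S(6)|=o(\Nc^2|S(4)|)$.
\item[\rm(b)] If $\kappa$ is bounded, then $\delta\to0$, $\ml=o(\Nc)$ and $r_*=o(\Nc)$.
\item[\rm(c)] Let $\delta=o(R)$ and fix $\varepsilon>0$. For all but $o(|S(4)|)$ elements of $S^*$, the directions $w_{\lambda_j}$ are, after a permutation, within $\varepsilon$ of $(w,-w,w,-w)$ for some unit vector $w$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Propositions \ref{prop:chaos}--\ref{prop:arith}]
It suffices to show that every subsequence has a further subsequence along which the assertions hold. So we may assume that either $\delta=o(R)$ or $\delta\gg R$, and that $V$ is either bounded or divergent.

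Proposition \ref{prop:low} and \eqref{tail} with $d=n=4$ give $\Var F\asymp V$. If $\delta=o(R)$ and $\ml=o(\Nc)$, then \eqref{tail} with $d=n=6$ and Proposition \ref{prop:arith}(a) give
\begin{equation}\label{high}
\sum_{q\ge6}\Var F[q]=o(1+\kappa),
\end{equation}
so $\Var F\sim V$. This proves the statements about the variance.

Suppose that $V\to\infty$. Then $\widetilde\Qc\tod Z$, because $\Qc+|G|^2$ is Gaussian and $\Var|G|^2\le2$. For each fixed $q$, the contractions of the kernel of $F[q]/\sqrt{\Var F}$ have squared norm $O_q(1/V)$. For $q\ge4$ this is Lemma \ref{lem:contr}. For $q=2$ it follows from \eqref{second} and the boundedness of $K_2$. Pass to a subsequence along which every ratio $\Var F[q]/\Var F$ converges. By (FM), each partial sum $\sum_{q<n}F[q]/\sqrt{\Var F}$ has a centred Gaussian limit. By \eqref{tail} with $d=4$, the remainder has variance $O(\varepsilon_n)$. Letting $n\to\infty$ gives $\widetilde\Lc\tod Z$.

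Suppose now that $V$ is bounded. Then so is $\kappa$, and Proposition \ref{prop:arith}(b) applies. By \eqref{high} and Proposition \ref{prop:low},
\[
F=1-|Y|^2-2\re(\bar\zeta Y)+W+o(1)\quad\text{in }L^2 .
\]
The vectors $(Y,\re(\bar\zeta Y),W)$ and $(G,\re(\bar\zeta G),\sqrt{2\kappa/3}\,Z)$ have a common covariance matrix. It is bounded by \eqref{V}, so we may assume that it converges. The coefficients of the $b_\lambda$ in $Y$ and in $\re(\bar\zeta Y)$ are $O(\Nc^{-1/2}+|z_0|)=o(1)$, so the corresponding contractions tend to zero by \eqref{second}. Those of $W$ tend to zero by Lemma \ref{lem:contr}, since $r_*=o(\Nc)$. By (FM) the two vectors have the same limit law. Hence so do $F$ and $\Qc-\E\Qc$. As $\Var F\sim V$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\Lambda$ is invariant under a rotation of order $4$ or $6$, so $z_0=\zeta=0$. The covariance matrix of $G$ then has eigenvalues $(1\pm\eta)/2$. Therefore $1-|G|^2$ has the law of $\sqrt{1+\eta^2}\,\Mc_\eta$, and $V=1+\eta^2+\frac23\kappa$. Apply Theorem \ref{thm:general} and Proposition \ref{prop:arith}(b).
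\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

(a) By \eqref{gauss}, $\eta\to0$. We have $\kappa\to3t/\pi$, by Theorem \ref{thm:energy}(a) along subsequences with $\delta=o(R)$, and by \eqref{basic} along those with $\delta\gg R$. If $\delta=o(R)$, then $E/\Nc^2\sim\delta^{-2}$, and $\ml\ll\sqrt{R\delta}=o(\Nc)$ by Lemma \ref{lem:caps} below. Now apply Theorem \ref{thm:main}.

(b) We must show that $\kappa\to0$. In case (i) this is Theorem \ref{thm:energy}(b). Case (ii) implies (i), because $\Nc\gg\min(R\delta,R^2\delta^4)$ by Lemma \ref{lem:lower}.

For (iii) put $H=R_0\delta$, and suppose first that $H\le R_0^{1/3}$. If $S^*\ne\emptyset$, Lemmas \ref{lem:shape} and \ref{lem:slice} provide $v\in\Gamma$ with $0<|v|\le\sqrt{12H}$ such that $R$ lies within $O(H\delta/|v|^2)$ of $|p|^{-1}\Z$. Here $p$ is a primitive vector parallel to $v$. The proportion of such $R$ in $[R_0,2R_0]$ is
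\[
\ll\sum_{0<|v|\le\sqrt{12H}}\frac{H\delta}{|v|}\ll H^{3/2}\delta\le R_0^{-1/6},
\]
and $\kappa=0$ for all other $R$.

For $H>R_0^{1/3}$ we use a theorem of Hooley \cite{Ho} (see also \cite{MR}): if $H\le x$ and $H/\sqrt{\log x}\to\infty$, then $(y-H,y]$ contains $\gg H/\sqrt{\log x}$ sums of two squares, for all $y\in[x,4x]$ outside a set of measure $o(x)$. Taking $y=R^2$ gives $\Nc\gg H/\sqrt{\log R_0}$ outside a set of $R$ of measure $o(R_0)$, and then (i) holds. \qed

\begin{remark}[On exceptional windows]\label{rem:schinzel}
Assume Schinzel's Hypothesis H, and consider the window $k^2+1\le|\lambda|^2\le k^2+H$ in $\Z^2$, with $H\ge4$. For the non-squares $j\le H$ choose distinct primes $q_j>H$ with $q_j\equiv3\pmod4$ and $-j$ a square modulo $q_j$. Restrict $k$ to a progression modulo $H!\prod q_j^2$ on which $H!$ divides $k$ and $q_j$ exactly divides $k^2+j$. Then no such $k^2+j$ is a sum of two squares.

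On this progression the product of the polynomials $(k/i)^2+1$, $1\le i\le\sqrt H$, has no fixed prime divisor. So they are simultaneously prime for infinitely many $k$, and then $\Nc\le H^{1/2+o(1)}$. The points $(\pm k,\pm i)$ alone give $|S(4)|\gg H^{3/2}$. Thus $\kappa\to\infty$ and the limit is Gaussian, although $R\delta\asymp H$ may diverge arbitrarily slowly. We have no unconditional example of this kind.
\end{remark}

\begin{remark}[On non-central limits]
Let $\Gamma$ be a dilate of $\Z[\sqrt{-2}]$ and $\delta=0$. If $\varpi$ is a split prime of argument $\theta$, the circle corresponding to $\varpi^{m-1}$ has $\Nc=2m$, and $\widehat\mu(k)=\sin(km\theta)/(m\sin k\theta)$ for $k=2,4$. By Hecke's theorem the arguments $\theta$ are dense. Given $a>0$, we may therefore arrange that $2\theta\sim1/(a\sqrt m)$ and $\sin 2m\theta\to1$. Then $\zeta\to a$ and $\eta\to0$. So the standardisation of $-|G+a|^2$, with $G$ a standard complex Gaussian, occurs as a limit in Theorem \ref{thm:general}.
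\end{remark}

\section{Chaotic expansion of $\Lc$}\label{sec:chaos}

We reduce the expansion to one dimension by averaging over directions, an idea used for chaos expansions by Stecconi and Todino \cite{ST1}.

\subsection{Zeros on a segment}

With $H_n$ the Hermite polynomials, let $P_q=0$ for odd $q$, and let
\[
P_{2n}(x,y)=\frac1\pi\sum_{a+b=n}\frac{(-1)^{n-1}}{2^n\,a!\,b!\,(2b-1)}\,H_{2a}(x)H_{2b}(y).
\]
These are the terms of the formal Hermite expansion of the Dirac mass at $x=0$ multiplied by $|y|$. For the standard Gaussian measure on $\R^2$ we have $\|P_q\|_2^2\le\pi^{-2}\sum_{b\ge0}(2b-1)^{-2}<1$. The formula in the next lemma is classical \cite{KL}; what we need in addition is the uniformity.

\begin{lemma}\label{lem:oned}
Let $f(t)$ be a real, stationary Gaussian trigonometric sum with values in the first chaos, with frequencies in $[-B,B]$ and $\E f^2=\E f'^2=1$. Let $\Zc$ be its number of zeros in $[0,1]$. Then
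\[
\Zc[q]=\int_0^1P_q(f(t),f'(t))\,dt,\qquad \sum_{q\ge n}\E\,\Zc[q]^2\le\varepsilon_n',
\]
where $\varepsilon'_n$ depends only on $n$ and $B$, and tends to zero as $n\to\infty$.
\end{lemma}

\begin{proof}
For $|u|\le1$ let $\Zc(u)$ count the solutions of $f=u$ in $[0,1]$. The function $f$ is entire, and Jensen's formula gives
\[
\Zc(u)\log2\le\log\Big(1+\max_{|t|=2}|f(t)|\Big)-\log|f(0)-u| .
\]
Since $\E|f(t)|^2\le e^{6B}$ for complex $|t|\le3$, subharmonicity yields $\E\max_{|t|=2}|f|^2\ll_B1$. Hence $\|\Zc(u)\|_4\ll_B1$. Almost surely $f$ has no double zero (Bulinskaya's lemma) and $f(0)f(1)\neq0$. Therefore
\[
\frac1{2\varepsilon}\int_0^11_{\{|f|\le\varepsilon\}}|f'|\,dt=\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon\Zc(u)\,du\longrightarrow\Zc\qquad(\varepsilon\to0),
\]
almost surely and in $L^2$. Expanding the integrand in the independent variables $f(t),f'(t)$ gives the formula for $\Zc[q]$. In particular $\E\Zc=1/\pi$.

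Let $\Zc_M\le\Zc$ be the number of sign changes of the sequence $f(j/M)$, $0\le j\le M$. As $\E f(0)f(t)=1-t^2/2+O_B(t^4)$,
\[
\E\Zc_M=\frac M\pi\arccos\E f(0)f(1/M)=\frac1\pi+O_B(M^{-2}).
\]
Interpolation between $L^1$ and $L^4$ shows that $\|\Zc-\Zc_M\|_2\ll_BM^{-2/3}$. Next let $f^*=e^{-1/n}f+(1-e^{-2/n})^{1/2}f^\circ$, with $f^\circ$ an independent copy of $f$. By Mehler's formula,
\[
\sum_{q\ge n}\E\,\Zc_M[q]^2\le2\sum_q(1-e^{-q/n})\,\E\,\Zc_M[q]^2=\E\big(\Zc_M(f)-\Zc_M(f^*)\big)^2 .
\]
The last difference is at most $M$ in modulus, and it vanishes unless $f$ and $f^*$ differ in sign at a grid point. So the right side is at most $M^2(M+1)\arccos(e^{-1/n})$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:chaos}}

Put $\xi_\lambda=2\pi\lambda/\sqrt E$ and $z=\Nc^{-1}\sum\xi_\lambda^2$. We have $E\asymp R^2$, so the $\xi_\lambda$ are bounded. Also $z\to0$: if $\delta=o(R)$ this follows from $\xi_\lambda=w_\lambda+O(\delta/R)$, and if $\delta\gg R$ it follows from \eqref{gauss}. We may thus assume $|z|\le1/2$.

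The derivative of $T$ in the direction $e^{i\phi}$ has variance
\[
\sigma_\phi^2=\tfrac12Es_\phi,\qquad s_\phi=1+\re(ze^{-2i\phi}).
\]
Dividing this derivative by $\sigma_\phi$ gives
\[
U_\phi(x)=\frac i{\sqrt\Nc}\sum_\lambda u_\lambda a_\lambda e_\lambda(x),\qquad u_\lambda=\sqrt{2/s_\phi}\;\re(\xi_\lambda e^{-i\phi})=O(1).
\]
At each point, $T$ and $U_\phi$ are independent standard Gaussians. Let $\Zc_{x,\phi}$ be the number of zeros of $t\mapsto T(x+te^{i\phi}/\sigma_\phi)$ in $[0,1]$. Lemma \ref{lem:oned} applies to it with $B=O(1)$.

Since $(T,\nabla T)$ is non-degenerate, the nodal set is almost surely a smooth curve. The integral $\sigma_\phi\int_\Tb\Zc_{x,\phi}\,dx$ equals the integral of $|\nu\cdot e^{i\phi}|$ along this curve, where $\nu$ is the unit normal. Writing $\langle\cdot\rangle$ for the average over $\phi\in[0,\pi]$, we obtain Crofton's formula
\begin{equation}\label{crofton}
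\Lc=\frac\pi2\Big\langle\sigma_\phi\int_\Tb\Zc_{x,\phi}\,dx\Big\rangle .
\end{equation}
Hence, for $q\ge1$,
\begin{equation}\label{Fq}
F[q]=8\pi\Nc\,\Big\langle\sqrt{s_\phi}\int_\Tb P_q(T,U_\phi)\,dx\Big\rangle .
\end{equation}
Now $H_{2a}(T)H_{2b}(U_\phi)=\wick{T^{2a}U_\phi^{2b}}$. Expanding this product and integrating over $\Tb$ leaves a sum over $S(q)$, with a real, even and bounded kernel. Symmetrising the kernel proves the first assertion.

For \eqref{tail} we separate pairs of points according to the size of their correlation, as in \cite{RW,PR}. Fix $\phi$. Let $C(x)$ be the cross-covariance matrix of $(T,U_\phi)$ at $0$ and at $x$, and put
\[
\rho(x)=\sup_{|t|\le1}\|C(x+te^{i\phi}/\sigma_\phi)\|_{\rm op}.
\]
The entries of $C$, and their derivatives along $e^{i\phi}/\sigma_\phi$, have the form $\Nc^{-1}\sum c_\lambda e_\lambda$ with $c_\lambda=O(1)$. Sobolev's inequality on $[-1,1]$ and orthogonality give
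\[
\int_\Tb\rho^d\,dx\ll\Nc^{-d}|S(d)|,\qquad d=4,6 .
\]
If two standard Gaussian vectors have cross-covariance $C$, the induced operator on the $q$th chaos is $C^{\otimes q}$. Thus $|\E\,\Zc_{0,\phi}[q]\Zc_{x,\phi}[q]|\le\rho(x)^q$. We use this where $\rho(x)\le1/2$, and elsewhere we use Lemma \ref{lem:oned} and the Cauchy--Schwarz inequality. For $n\ge d$ we get
\[
\sum_{q\ge n}\big|\E\,\Zc_{0,\phi}[q]\Zc_{x,\phi}[q]\big|\le2^d(\varepsilon_n'+2^{1-n})\,\rho(x)^d .
\]
Integrate in $x$, use stationarity, and apply Minkowski's inequality to the average in \eqref{crofton}. This proves \eqref{tail}. \qed

\section{Proof of Proposition \ref{prop:low}: the second and fourth chaoses}\label{sec:low}

\subsection{The second chaos}

Since $\pi P_2(x,y)=\frac12(H_2(y)-H_2(x))$, formula \eqref{Fq} gives $F[2]=\sum c_\lambda b_\lambda$ with $c_\lambda=4\langle\sqrt{s_\phi}\,(u_\lambda^2-1)\rangle$. We have
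\[
s_\phi(u_\lambda^2-1)=|\xi_\lambda|^2-1+\re\big((\xi_\lambda^2-z)e^{-2i\phi}\big).
\]
Moreover $\langle s_\phi^{-1/2}\rangle=\alpha$ and $\langle s_\phi^{-1/2}e^{-2i\phi}\rangle=-\beta\bar z/4$, where $\alpha$ and $\beta$ are real functions of $|z|$ that tend to $1$ as $z\to0$. Therefore
\[
c_\lambda=4\alpha(|\xi_\lambda|^2-1)-\beta\re\big(\bar z(\xi_\lambda^2-z)\big).
\]

If $\delta\gg R$, the inner and outer thirds of $A$ each contain $\gg\Nc$ lattice points, so $\sum c_\lambda^2\asymp\Nc$. Also $V\asymp\Nc$, by \eqref{basic}, \eqref{V} and $\Nc\asymp R^2$. This proves the last claim of the proposition.

From now on let $\delta=o(R)$. Then $c_\lambda=-\beta\re(\bar z_0(w_\lambda^2-z_0))+O(\delta/R)$. By \eqref{second} and \eqref{basic}, the error term contributes a variance
\[
\ll\Nc\delta^2/R^2\ll(1+\kappa)\,\delta^2/\Nc=o(V).
\]
Here we used that $\Nc\asymp R\delta$ when $\delta\ge1$. Since $\beta\to1$, it follows that
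\begin{equation}\label{F2}
F[2]=-2\re(\bar\zeta Y)+o(\sqrt V)\quad\text{in }L^2 .
\end{equation}

\subsection{The fourth chaos}

We have $\pi P_4(x,y)=\frac18H_4(x)-\frac14H_2(x)H_2(y)-\frac1{24}H_4(y)$. Write $u_j=u_{\lambda_j}$. On $S(4)$ we have $\sum u_j=0$, and so $\sum_{i<j}u_iu_j=-\frac12\sum u_j^2$. Thus \eqref{Fq} gives
\[
K_4=\frac13\Big\langle\sqrt{s_\phi}\,\Big(3-\frac12\sum_ju_j^2-u_1u_2u_3u_4\Big)\Big\rangle
=\frac13-\frac43\Big\langle\prod_{j=1}^4\re(w_{\lambda_j}e^{-i\phi})\Big\rangle+o(1),
\]
uniformly on $S(4)$. At directions $(w,-w,w',-w')$ the main term equals $-\frac16\re(w^2\overline{w'}^{\,2})$.

By Proposition \ref{prop:arith}(c) and the boundedness of $K_4$, we get $\sum_{S^*}(K_4+\frac16)^2=o(|S(4)|)$. So the part of $F[4]$ coming from $S^*$ is $W+o(\sqrt V)$ in $L^2$.

The $3\Nc$ diagonal quadruples with $\lambda'=\pm\lambda$ contribute a variance $O(1/\Nc)$. For the other diagonal quadruples the Wick product is $b_\lambda b_{\lambda'}$. Hence the diagonal part of $F[4]$ is $D+o(1)$ in $L^2$, where
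\[
D=-\frac1{2\Nc}\sum_{\lambda'\ne\pm\lambda}\re(w_\lambda^2\overline{w}_{\lambda'}^{\,2})\,b_\lambda b_{\lambda'}
=\frac1\Nc\sum_\lambda b_\lambda^2-\Big|Y+\frac{z_0}{\sqrt{2\Nc}}\sum_\lambda b_\lambda\Big|^2 .
\]
The first expression shows that $D$ is orthogonal to $W$ and to the second chaos, and that
\[
\Var D=\frac2{\Nc^2}\sum_{\lambda'\ne\pm\lambda}\big(\re(w_\lambda^2\overline w_{\lambda'}^{\,2})\big)^2=1+\eta^2+o(1).
\]
The second shows that $D=1-|Y|^2+o(1)$ in $L^2$. Indeed $\E b_\lambda^2=1$ and $z_0\to0$, while $Y$ and $\Nc^{-1/2}\sum b_\lambda$ are bounded in $L^4$. Together with \eqref{F2} and \eqref{V}, this proves the proposition. \qed

\section{Proof of Theorem \ref{thm:energy}: length-$4$ correlations}\label{sec:four}

In this section and in Lemma \ref{lem:six} we assume $\delta\le R/2$, and we set
\[
h=R\delta,\qquad X=R\delta^2 .
\]
Every $x\in A$ satisfies $R^2-2h\le|x|^2\le R^2$. We call $v\in\Gamma$ \emph{short} if $0<|v|\le\sqrt{6h}$, and we let $p_v$ be a primitive vector of $\Gamma$ parallel to $v$. The lattice lines parallel to a primitive vector $p$ are $1/|p|$ apart. Let $\mc$ be the largest number of points of $\Lambda$ in a closed disc of radius $\sqrt h$. We write $a\wedge b=\det(a,b)$ and use the planar identity
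\begin{equation}\label{triple}
|a\wedge b|\,|c|=|(a\cdot c)\,b-(b\cdot c)\,a| .
\end{equation}

\subsection{Auxiliary results}

To a quadruple in $S(4)$ attach the sums $v_j=\lambda_1+\lambda_{j+1}$, $j=1,2,3$. The quadruple is diagonal exactly when one of them vanishes. The first lemma is a form of the C\'ordoba--Fefferman biorthogonality. The dichotomy behind the second is used in \cite[\S2]{DG}.

\begin{lemma}\label{lem:shape}
If $|v_1|\le|v_2|\le|v_3|$, then $|v_1||v_2|\le6h$. In particular, every element of $S^*$ has a short $v_j$.
\end{lemma}

\begin{proof}
We have $2\,v_2\cdot v_3=|\lambda_1|^2+|\lambda_2|^2-|\lambda_3|^2-|\lambda_4|^2$, and similarly for the other pairs. So $|v_i\cdot v_j|\le2h$ for $i\ne j$. Since $v_1+v_2+v_3=2\lambda_1$, we have $v_3\ne0$, and \eqref{triple} gives $|v_1\wedge v_2|\le4h$. Finally, $|v_1||v_2|\le|v_1\cdot v_2|+|v_1\wedge v_2|$.
\end{proof}

\begin{lemma}\label{lem:caps}
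A line parallel to a primitive vector $p$ contains $O(1+\sqrt h/|p|)$ points of $\Lambda$. Moreover
\[
\ml^3\ll|S(4)|,\qquad \mc\ll\ml+\delta\sqrt h,\qquad r(v)\ll\mc\quad\text{for }|v|>\sqrt{6h}.
\]
\end{lemma}

\begin{proof}
A line meets $A$ in at most two segments, of total length $O(\sqrt h)$. This gives the first claim. It also shows that $\Lambda$ contains an arithmetic progression with at least $\ml/2$ terms, whence $|S(4)|\gg\ml^3$.

If $x,x'\in A$ and $|x-x'|\le2\sqrt h$, then $|x\cdot(x'-x)|\le3h$. So the part of $A$ in a disc of radius $\sqrt h$ lies in a rectangle of area $O(\delta\sqrt h)$. A set of $n$ lattice points is either collinear or has a convex hull of area at least $(n-2)/2$. This bounds $\mc$.

Let $|v|>\sqrt{6h}$, and fix a representation $-v=\lambda_3+\lambda_4$. If $v=\lambda_1+\lambda_2$, Lemma \ref{lem:shape} places $\lambda_1$ within $\sqrt{6h}$ of $-\lambda_3$ or of $-\lambda_4$. Hence $r(v)\ll\mc$.
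\end{proof}

Put $\Lambda_v=\Lambda\cap(v-\Lambda)$, so that $|\Lambda_v|=r(v)$.

\begin{lemma}\label{lem:slice}
For each short $v$ there is a line $\ell_v$ parallel to $v$ such that the number $r'(v)$ of points of $\Lambda_v$ outside $\ell_v\cup(-\ell_v)$ satisfies
\[
r'(v)\ll\frac X{|v|+\delta}.
\]
If $|v|>16\delta$ and $r(v)>0$, then $R$ is within $28X/|v|^2$ of $|p_v|^{-1}\Z$.
\end{lemma}

\begin{proof}
If $|v|\le16\delta$, then $\delta\gg1$ and $r(v)\le\Nc\ll R\delta=X/\delta$. So let $|v|>16\delta$, and write $p=p_v$. For $\lambda\in\Lambda_v$ we have $|2\lambda\cdot v-|v|^2|\le2h$, and hence $|\lambda\cdot v|\le4h$.

Take coordinates $(x,y)$ with $v$ on the first axis, and put $B=4h/|v|<R/4$. Then $\Lambda_v\subset\Omega\cup(-\Omega)$, where
\[
\Omega=A\cap\{|x|\le B,\ y>0\}.
\]
On $\Omega$ we have
\begin{equation}\label{depth}
0\le R-y\le(2h+B^2)/R\le28X/|v|^2 .
\end{equation}
Lattice points have $y\in|p|^{-1}\Z$, which proves the last claim. Vertical sections of $\Omega$ have length at most $3\delta$, so its area satisfies $|\Omega|\ll X/|v|$.

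The horizontal section at height $y$ consists of at most two segments. Its length $l(y)$ is non-decreasing on $(0,R-\delta]$ and non-increasing on $[R-\delta,R]$. Among the horizontal lattice lines that meet $\Omega$, if there are any, let $\ell_v$ have the longest section. By \eqref{depth} there are at most $28X|p|/|v|^2\le28X/|v|$ others. By unimodality their sections have total length at most $|p|\,|\Omega|$. Each section contains at most $l(y)/|p|+2$ lattice points, and the bound for $r'(v)$ follows.
\end{proof}

For short $v$ we thus have $r(v)\ll r'(v)+\sqrt h/|p_v|$. A primitive $p$ has $O(\sqrt h/|p|)$ short multiples, and $\sum_p|p|^{-3}<\infty$. Consequently, for any set $\mathcal V$ of short vectors,
\begin{equation}\label{upper}
\sum_{v\in\mathcal V}r(v)^2\ll h^{3/2}+\sum_{v\in\mathcal V}r'(v)^2\ll h^{3/2}+X^2\sum_{v\in\mathcal V}\frac1{(|v|+\delta)^2}.
\end{equation}

The next lemma applies the tangent line argument of Bambah and Chowla \cite{BC} in many directions at once.

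\begin{lemma}\label{lem:lower}
If $\Lambda\ne\emptyset$, then $\Nc\gg\min(h,X^2)$. Thus $X\ll\delta\Nc$ or $X\ll\sqrt\Nc$.
\end{lemma}

\begin{proof}
By \eqref{gauss} there is a constant $C_0\ge1$ such that $\Nc\gg h$ whenever $X\delta=R\delta^3\ge C_0$. Suppose that $X\delta<C_0$, and put $P=X/(100C_0)$. Then $4P^2\le h$ and $\delta P<1/2$. We may assume that $P$ is large, since otherwise $X^2\ll1\le\Nc$.

There are $\gg P^2$ primitive vectors $p$ with $P/2\le|p|\le P$. Fix one, and take it along the first axis. The heights $y>0$ for which $b=\sqrt{R^2-y^2}$ lies in $[h/(4P),h/(2P)]$ fill an interval of length at least $3X/(32P^2)\ge1/|p|$. So one of them is the height of a lattice line. Since $R^2-(R-\delta)^2\ge h$, the part of this line in $A\cap\{x\ge0\}$ is a segment of length at least $\min(b,h/(2b))\ge P$. It therefore contains a point $\lambda_p\in\Lambda$, and $|\lambda_p\cdot p|\le bP\le h/2$.

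If $\lambda_p=\lambda_{p'}$ with $p'\ne\pm p$, then \eqref{triple} gives $R/2\le|\lambda_p|\,|p\wedge p'|\le hP$. This contradicts $\delta P<1/2$. Hence $\Nc\gg P^2\gg X^2$.
\end{proof}

\subsection{Thin windows: proof of part (b)}

The integer $r'(v)$ vanishes unless $|v|\ll X$. So, by Lemmas \ref{lem:slice} and \ref{lem:lower},
\begin{equation}\label{rprime}
\sum_{v\text{ short}}r'(v)^2\ll X^2\log(2+X)\ll\Nc\log\Nc+\Nc^2\delta^2\log R=o(\Nc^2).
\end{equation}
By Lemma \ref{lem:shape}, $|S^*|\le3\sum_{v\text{ short}}r(v)^2$. The bound for $\kappa$ follows from \eqref{upper} and \eqref{rprime}.

Consider a quadruple in which $v=\lambda_1+\lambda_2$ is short. It is determined by $v$ and the two points $\lambda_1,-\lambda_3\in\Lambda_v$. If both lie on $\ell_v\cup(-\ell_v)$, then so do all four entries, and the quadruple is flat. Hence $S^*$ has at most $6\sum_{v\text{ short}}r(v)r'(v)$ non-flat elements. This is $o(|S(4)|)$ by the Cauchy--Schwarz inequality and \eqref{rprime}. \qed

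\subsection{Critical and wide windows: proof of part (a)}

Put $L=\log(R/\delta)$. Under the hypotheses of (a) we have $h^{3/2}\ll X^2$ and $1+1/\delta=o(L)$.

\smallskip\noindent\emph{Reduction to short vectors.}
The sum $3\sum_{v\text{ short}}r(v)^2$ counts each element of $S(4)$ once for each short $v_j$. By Lemma \ref{lem:shape}, it differs from $|S^*|$ only through quadruples with one short sum and a second sum of length at most $\sqrt{6h}$. There are $O(\mc\sum_{v\text{ short}}r(v))$ of these. Lemma \ref{lem:caps} gives $\mc\ll(1+\delta)\sqrt h$. Lemma \ref{lem:slice} and the Cauchy--Schwarz inequality give
\[
\sum_{v\text{ short}}r(v)\ll\sum_{v\text{ short}}\Big(\frac X{|v|}+\frac{\sqrt h}{|p_v|}\Big)\ll X\sqrt h+h^{5/4}\ll X\sqrt h .
\]
Since $Xh(1+\delta)=X^2(1+1/\delta)$, we obtain
\begin{equation}\label{reduce}
|S^*|=3\sum_{v\text{ short}}r(v)^2+o(X^2L).
\end{equation}

Fix a small $\varepsilon>0$ and put $\varrho=\max(\delta/\varepsilon,\delta^{-2})$. For a short $v$, take coordinates with $v$ on the first axis and set
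\[
B_v=[-\varepsilon|v|,\varepsilon|v|]\times[-\varepsilon\delta,\varepsilon\delta].
\]
Call $v$ \emph{good} if $|v|\ge\varrho$ and $B_v$ contains two linearly independent vectors of $\Gamma$. In that case $B_v$ contains the centred parallelogram that they span, and hence a fundamental domain for $\Gamma$.

\smallskip\noindent\emph{Most vectors are good.}
Suppose that $v$ is short and not good, with $|v|\ge\varrho$. The area of $B_v$ is $4\varepsilon^2\delta|v|$. By Minkowski's second theorem, $(\varepsilon^2\delta|v|)^{-1}B_v$ contains a non-zero $\gamma\in\Gamma$. Thus $|\gamma|\le2/(\varepsilon\delta)$, and the integer $\gamma\wedge v$ has modulus at most $1/\varepsilon$.

So $v$ lies on one of $O_\varepsilon(\delta^{-2})$ lines. The lattice points with $|v|\ge\varrho$ on one line contribute $O(1/\varrho)=O(\delta^2)$ to $\sum|v|^{-2}$. The vectors with $|v|<\varrho$ contribute $O_\varepsilon(1+\log^+(1/\delta))$ to $\sum(|v|+\delta)^{-2}$. By \eqref{upper}, the short vectors that are not good contribute $o(X^2L)$ to \eqref{reduce}. Moreover
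\begin{equation}\label{logsum}
\sum_{v\text{ good}}|v|^{-2}=2\pi\log\frac{\sqrt{6h}}\varrho+O_\varepsilon(1)\sim\pi L .
\end{equation}

\smallskip\noindent\emph{Counting for a good vector.}
For $0<s\le\delta$, let $\Omega(s)$ be the set of $x\in\R^2$ for which both $|x|$ and $|x-v|$ are within $s$ of $R-\delta/2$. Then $\Lambda_v=\Gamma\cap\Omega(\delta/2)$. On $\Omega(s)$ both $x\cdot v$ and $(x-v)\cdot v$ are $O(h)$. Hence translating $x$ by an element of $B_v$ changes $|x|^2$ and $|x-v|^2$ by $O(\varepsilon h)$. For an absolute constant $C$, therefore,
\[
\Omega(s)+B_v\subset\Omega(s+C\varepsilon\delta)\qquad(s\le\delta/2).
\]
Tiling the plane by a fundamental domain contained in $B_v$, we find
\[
|\Omega(\delta/2-C\varepsilon\delta)|\le r(v)\le|\Omega(\delta/2+C\varepsilon\delta)| .
\]
Since $2s<|v|=o(R)$, the map $x\mapsto(|x|,|x-v|)$ is two-to-one from $\Omega(s)$ onto a square of side $2s$. Also $|x\cdot v|/|v|\ll h/|v|\le\varepsilon R$ on $\Omega(s)$, so its Jacobian is
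\[
\frac{|x\wedge v|}{|x|\,|x-v|}=(1+O(\varepsilon))\frac{|v|}R .
\]
Thus $|\Omega(s)|=(1+O(\varepsilon))\,8s^2R/|v|$, and $r(v)=(2+O(\varepsilon))X/|v|$.

Insert this in \eqref{reduce}, use \eqref{logsum}, and let $\varepsilon\to0$. The result is $|S^*|\sim12\pi X^2L$. Dividing by $\Nc^2\sim4\pi^2R^2\delta^2$ completes the proof. \qed

\section{Proof of Proposition \ref{prop:arith}: length-$6$ correlations}\label{sec:six}

\subsection{A relative estimate}

The proof below begins with a cell decomposition, in the spirit of the incidence argument in \cite{BB}. Arcs are measured by the number of points they contain, as in \cite{CDW}. The gain comes from choosing a range of scales that carries little additive energy.

\begin{lemma}\label{lem:six}
Let $J\ge2$ be an integer with $\mc J^J\le\Nc$. Then $|S(6)|\ll\Nc^2|S(4)|/J$.
\end{lemma}

\begin{proof}
We have $|S(6)|=\int_\Tb|\sum_{\lambda\in\Lambda}e_\lambda|^6$. By the triangle inequality and a rotation of coordinates, it suffices to bound $\int|\Phi|^6$, where $\Phi=\sum_ie_{\lambda_i}$ and the points $\lambda_i=(x_i,y_i)$ form a subset of $\Lambda\cap\{|x|\le-y\}$. Label them so that $x_1\le x_2\le\cdots$.

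Put $f(x)=-\sqrt{R^2-x^2}$ for $|x|\le R/\sqrt2$, and extend $f$ to a $C^2$ function on $\R$ with $f''\ge1/R$. Then
\[
0\le y_i-f(x_i)\le3\delta .
\]
Since $\delta\le\sqrt h$, and $|f'|\le1$ on the original interval, every interval of length $\sqrt{18h}$ contains $x_i$ for $O(\mc)$ indices $i$.

\smallskip\noindent\emph{Choice of scale.}
We have $\sum_{i,j}r(\lambda_i-\lambda_j)\le|S(4)|$. By the pigeonhole principle, one of the $J$ numbers $M=\mc J^n$, $1\le n\le J$, satisfies
\begin{equation}\label{scale}
\sum_{M/J\le|i-j|<M}r(\lambda_i-\lambda_j)\le|S(4)|/J .
\end{equation}
Cut the sequence $(\lambda_i)$ into consecutive blocks $\Lambda^1,\dots,\Lambda^K$ of $M$ points each, the last possibly smaller. Then $K\le2\Nc/M$. Let $t_a$ be the first abscissa in $\Lambda^a$, and let $\iota(x)=\#\{a:t_a\le x\}$. Since $M\ge\mc$,
\begin{equation}\label{index}
\lambda_i\in\Lambda^a,\quad|x-x_i|\le\sqrt{18h}\quad\Longrightarrow\quad\iota(x)=a+O(1).
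\end{equation}

\smallskip\noindent\emph{Overlap.}
We claim that any point $(s,t)$ lies in $O(K)$ of the sumsets $\Lambda^a+\Lambda^b+\Lambda^c$. On the plane $\Pi=\{u\in\R^3:u_1+u_2+u_3=s\}$ consider
\[
\Psi(u)=f(u_1)+f(u_2)+f(u_3),\qquad \mathcal C=\{u\in\Pi:\Psi(u)=t\}.
\]
The Hessian of $\Psi$ is at least $1/R$. So $\mathcal C$ is empty, a point, or a strictly convex closed curve. Each of the at most $3K$ lines $\{u_n=t_a\}$ in $\Pi$ meets it at most twice. Hence $(\iota(u_1),\iota(u_2),\iota(u_3))$ takes $O(K)$ values on $\mathcal C$.

A representation $(s,t)=\lambda_i+\lambda_j+\lambda_k$ gives a point $u=(x_i,x_j,x_k)\in\Pi$ with $t-9\delta\le\Psi(u)\le t$. Move from $u$, within $\Pi$, in a direction in which the derivative of $\Psi$ is non-negative. After a distance $d$, the function $\Psi$ has increased by at least $d^2/(2R)$. So $u$ is within $\sqrt{18h}$ of $\mathcal C$, and the claim follows from \eqref{index}.

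\smallskip\noindent\emph{Conclusion.}
Let $\Phi_a=\sum_{\lambda\in\Lambda^a}e_\lambda$ and $\Theta=\sum_a|\Phi_a|^2$. By Parseval's identity, the claim and the Cauchy--Schwarz inequality,
\[
\int|\Phi|^6\ll K\sum_{a,b,c}\int|\Phi_a\Phi_b\Phi_c|^2=K\int\Theta^3 .
\]
The function $\Theta$ is the sum of $e_{\lambda_i-\lambda_j}$ over pairs $(i,j)$ in a common block. Write $\Theta=\Theta_1+\Theta_2$, where $\Theta_1$ collects the pairs with $|i-j|<M/J$. Counting terms, and using \eqref{scale} for the last bound, we have
\[
\|\Theta_1\|_\infty\le2\Nc M/J,\quad\|\Theta_1\|_2^2\le|S(4)|,\qquad
\|\Theta_2\|_\infty\le\Nc M,\quad\|\Theta_2\|_2^2\le|S(4)|/J .
\]
Therefore $\int\Theta^3\ll\Nc M|S(4)|/J$. Multiplying by $K\le2\Nc/M$ proves the lemma.
\end{proof}

\subsection{End of the proof}

(a) If $\delta\le1$, then $\delta\sqrt h\le\sqrt X\ll\sqrt\Nc$ by Lemma \ref{lem:lower}. If $\delta\ge1$, then $\Nc\asymp h$ and $\delta\sqrt h\ll\Nc\sqrt{\delta/R}$. In both cases Lemma \ref{lem:caps} gives $\mc=o(\Nc)$. So Lemma \ref{lem:six} applies with $J\to\infty$.

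(b) By \eqref{basic} we have $\Nc\ll R$, so $\delta$ is bounded by \eqref{gauss}. Theorem \ref{thm:energy}(a) then forces $\delta\to0$. Lemma \ref{lem:caps} gives $\ml\ll\Nc^{2/3}$, and so $\mc=o(\Nc)$ as in (a). Lemma \ref{lem:lower} gives $X=o(\Nc)$. By Lemmas \ref{lem:caps} and \ref{lem:slice},
\[
r_*\ll X+\ml+\mc=o(\Nc).
\]

(c) Order a quadruple in $S^*$ so that $|v_1|\le|v_2|\le|v_3|$. Then
\[
\lambda_2=-\lambda_1+v_1,\qquad\lambda_3=-\lambda_1+v_2,\qquad\lambda_4=\lambda_1-v_1-v_2 .
\]
By Lemma \ref{lem:shape}, $|v_2|/R\le6\delta/|v_1|$. So the directions have the required form unless $|v_1|\ll\delta/\varepsilon$. There are $O_\varepsilon(\delta^2)$ such non-zero lattice vectors, and hence $O_\varepsilon(\delta^2\Nc^2)$ exceptional quadruples. It remains to note that $\delta^2=o(1+\kappa)$. This is trivial along subsequences with $\delta\to0$, and it follows from Theorem \ref{thm:energy}(a) along those with $\delta\gg1$. \qed

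\begin{thebibliography}{MPRW}

\bibitem[BC]{BC} Bambah, R. P.; Chowla, S. (1947) On numbers which can be expressed as a sum of two squares, \emph{Proc. Nat. Inst. Sci. India} 13, 101--103.

\bibitem[BMW]{BMW} Benatar, J.; Marinucci, D.; Wigman, I. (2017) Planck-scale distribution of nodal length of arithmetic random waves, arXiv:1710.06153.

\bibitem[Be]{Be} Berry, M. V. (2002) Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature, \emph{J. Phys. A} 35, 3025--3038.

\bibitem[BB]{BB} Bombieri, E.; Bourgain, J. (2015) A problem on sums of two squares, \emph{Int. Math. Res. Not.}, no. 11, 3343--3407.

\bibitem[CDW]{CDW} Cushman, A.; Demeter, C.; Wu, S. (2026) Near optimal three-fold additive energy bound for points on convex curves, arXiv:2608.12316.

\bibitem[DG]{DG} Demeter, C.; Germain, P. (2023) $L^2$ to $L^p$ bounds for spectral projectors on the Euclidean two-dimensional torus, arXiv:2306.14286.

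\bibitem[DNPR]{DNPR} Dierickx, G.; Nourdin, I.; Peccati, G.; Rossi, M. (2020) Small scale CLTs for the nodal length of monochromatic waves, arXiv:2005.06577.

\bibitem[Ho]{Ho} Hooley, C. (1994) On the intervals between numbers that are sums of two squares. IV, \emph{J. Reine Angew. Math.} 452, 79--109.

\bibitem[KL]{KL} Kratz, M. F.; Le\'on, J. R. (1997) Hermite polynomial expansion for non-smooth functionals of stationary Gaussian processes: crossings and extremes, \emph{Stochastic Process. Appl.} 66, 237--252.

\bibitem[KKW]{KKW} Krishnapur, M.; Kurlberg, P.; Wigman, I. (2013) Nodal length fluctuations for arithmetic random waves, \emph{Ann. of Math.} 177, 699--737.

\bibitem[MRV]{MRV} Macci, C.; Rossi, M.; Vidotto, A. (2022) Non-universal moderate deviation principle for the nodal length of arithmetic random waves, arXiv:2206.15108.

\bibitem[MPRW]{MPRW} Marinucci, D.; Peccati, G.; Rossi, M.; Wigman, I. (2016) Non-universality of nodal length distribution for arithmetic random waves, \emph{Geom. Funct. Anal.} 26, 926--960.

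\bibitem[MRW]{MRW} Marinucci, D.; Rossi, M.; Wigman, I. (2020) The asymptotic equivalence of the sample trispectrum and the nodal length for random spherical harmonics, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 374--390.

\bibitem[MR]{MR} Matom\"aki, K.; Radziwi\l\l, M. (2020) Multiplicative functions in short intervals II, arXiv:2007.04290.

\bibitem[NP]{NP} Nourdin, I.; Peccati, G. (2012) \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.

\bibitem[NPR]{NPR} Nourdin, I.; Peccati, G.; Rossi, M. (2019) Nodal statistics of planar random waves, \emph{Comm. Math. Phys.} 369, 99--151.

\bibitem[PR]{PR} Peccati, G.; Rossi, M. (2017) Quantitative limit theorems for local functionals of arithmetic random waves, arXiv:1702.03765.

\bibitem[RW]{RW} Rudnick, Z.; Wigman, I. (2008) On the volume of nodal sets for eigenfunctions of the Laplacian on the torus, \emph{Ann. Henri Poincar\'e} 9, 109--130.

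\bibitem[Sa]{Sa} Sartori, A. (2020) Spectral quasi correlations and phase-transitions for the nodal length of arithmetic random waves, arXiv:2005.04698.

\bibitem[ST1]{ST1} Stecconi, M.; Todino, A. P. (2025) New chaos decomposition of Gaussian nodal volumes, preprint.

\bibitem[ST2]{ST2} Stecconi, M.; Todino, A. P. (2026) Statistics on Yau's conjecture: variance asymptotics, arXiv:2607.09946.

\bibitem[XZ]{XZ} Xie, G.; Zhang, C. (2026) Sharp bounds for toral eigenfunctions and threefold additive energy on circles, arXiv:2610.37423.

\bibitem[Ze]{Ze} Zelditch, S. (2009) Real and complex zeros of Riemannian random waves, \emph{Contemp. Math.} 484, 321--342.

\end{thebibliography}
\end{document}
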